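# Cutting out Segre classes with one hypersurface fewer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi proved that the Segre class of a subscheme $Z$ of an $n$-dimensional variety is cut out by $n+1$ hypersurfaces, and by $n$ hypersurfaces in some neighbourhood of $Z$. We prove that in $\mathbb P^n$, $n$ hypersurfaces suffice on the complement of any one prescribed point. In particular, every nonempty proper subscheme of $\mathbb P^n$ has the same support and the same positive-dimensional Segre class as an intersection of $n$ hypersurfaces. This is optimal. We also lower Aluffi's global bound from $n+1$ to $n$ on varieties fibred in smooth affine rational curves over a quasi-projective base, and we obtain one-point theorems for cones, quadrics, rational surfaces and flag varieties.

## 1. Introduction

We work over an algebraically closed field $k$, of any characteristic unless stated otherwise. Varieties are integral, separated and of finite type, and points are closed. Throughout, $Y$ is a variety of dimension $n\ge1$ and $Z\subsetneq Y$ is a closed subscheme. We write $|Z|$ for its support and $s(Z,Y)_i$ for the $i$-dimensional part of its Segre class.

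### 1.1. Previous results

**Theorem (Aluffi [A, Theorem 1.1]).** *Let $X_1,X_2,\dots$ be general members of a linear system with base scheme $Z$.*

* *(a) The scheme $X_1\cap\dots\cap X_{n+1}$ has the same support and Segre class as $Z$.*
* *(b) So does $X_1\cap\dots\cap X_n\cap Y^\circ$, for some open neighbourhood $Y^\circ$ of $Z$.*
* *(b′) For $c\geq 0$, $s(X_1\cap\dots\cap X_{n-c},Y)_i=s(Z,Y)_i$ for all $i>c$.*

In (b) one must delete a residual set that depends on the $X_i$. For hypersurfaces of large degree $d$ in $\mathbb P^n$, it has about $d^n$ points.

An ideal sheaf $\mathcal J\subseteq\mathcal I$ is a *reduction* of $\mathcal I$ if $\mathcal J\mathcal I^r=\mathcal I^{r+1}$ for some $r$. Reductions preserve Segre classes. Cid-Ruiz [C, Theorem A] proved the converse for nested subschemes of an equidimensional projective scheme.

The global bound $n$ was known in two other settings.

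* **Supports in $\mathbb P^n$.** Eisenbud and Evans [EE] (see also Storch [St]) showed that $n$ hypersurfaces cut out any nonempty closed subset of $\mathbb P^n$. Their theorem does not control multiplicities. For cutting out a local complete intersection as a scheme, the classical bound is $n+1$ [F, Example 9.1.3].
* **Affine varieties.** In $k[x_1,\dots,x_n]$, every local complete intersection ideal has $n$ generators (Sathaye [Sa], Mohan Kumar [MK]), and every ideal has a reduction with $n$ generators (Lyubeznik [L]). See [Ka], [Mu], [B] for related results over other rings.

For Segre classes of arbitrary subschemes of $\mathbb P^n$, I know of no earlier improvement of Aluffi's bounds.

### 1.2. New results

**Theorem A.** *Let $Z\subsetneq\mathbb P^n$ be any closed subscheme and $p\in\mathbb P^n$ any point. For every $d\gg0$ there are $n$ hypersurfaces of degree $d$ containing $Z$ whose intersection $Z'$ has the following properties.*

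1. *$|Z'|=|Z|\cup\{p\}$.*
2. *$\mathcal I_{Z'}$ is a reduction of $\mathcal I_Z$ on $\mathbb P^n\smallsetminus\{p\}$.*
3. *$Z'=Z$ near every point $x\neq p$ at which $Z$ is a local complete intersection.*
4. *With $H$ the hyperplane class, we have in $A_*(Z')$*
$$s(Z',\mathbb P^n)=s(Z,\mathbb P^n)+m[p],\qquad m=d^n-\int(1+dH)^n\cap s(Z,\mathbb P^n).$$

For $p\notin Z$, this says that **every** open neighbourhood $Y^\circ\neq\mathbb P^n$ of $Z$ works in (b), for suitable hypersurfaces.

For $p\in Z$, it gives the conclusion of (a) with **$n$ hypersurfaces instead of $n+1$**, except for the zero-dimensional term. That exception is unavoidable (Proposition 6.1).

Conclusion (b′) is retained: replace our hypersurfaces by a general basis of their span and apply (b′) to $Z'$. Theorem A also contains the Eisenbud–Evans theorem for $\mathbb P^n$ over $k$. Taking $p$ at infinity recovers the two results on $k[x_1,\dots,x_n]$ quoted above.

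For other ambient varieties we use the following terminology. Let $D\subsetneq Y$ be closed. Effective Cartier divisors $X_1,\dots,X_n$, with intersection $Z'$, *cut out $Z$ integrally away from $D$* if

* $Z'$ contains the scheme $Z$ and the set $D$, and
* $\mathcal I_{Z'}$ is a reduction of $\mathcal I_Z$ on $Y\smallsetminus D$.

In that case $|Z'|=|Z|\cup D$, and $s(Z',Y)-s(Z,Y)$ is supported on $D$ (Lemma 2.1).

**Theorem B.** *Let $\mathcal H$ be a line bundle on $Y$, and let $\Lambda\subseteq H^0(Y,\mathcal H)$ be a nonzero finite-dimensional subspace with base locus $D$. Suppose that the fibre of*
$$q:Y\smallsetminus D\to\mathbb P(\Lambda^\vee)$$
*over a general point of its image is isomorphic to an open subscheme of $\mathbb A^1$. Let $Z$ be the base scheme of a linear system in $|\mathcal A|$, for a line bundle $\mathcal A$. Then for every $d\gg0$ there are $n$ members of $|\mathcal A\otimes\mathcal H^d|$ that cut out $Z$ integrally away from $D$.*

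*In particular, if $D=\emptyset$, their intersection satisfies $|Z'|=|Z|$ and $s(Z',Y)=s(Z,Y)$.*

The last assertion is the full conclusion of (a) with $n$ in place of $n+1$. It applies to every nonempty proper open subset of $\mathbb P^n$. It also applies to every $\mathbb A^1$-bundle or $\mathbb G_m$-bundle over a quasi-projective variety, however singular. Corollary 5.1 lists projective varieties for which $D$ can be a single point.

**Theorem C.** *Suppose $\operatorname{char}k=0$. Let $Y=G/P$ be a flag variety, $\mathcal L$ an ample line bundle, and $Z\subsetneq Y$ any closed subscheme. For a general point $p\in Y$ and every $d\gg0$, there are $n$ members of $|\mathcal L^d|$ that cut out $Z$ integrally away from $\{p\}$.*

Unlike Aluffi's hypersurfaces, ours are special, and we give no bound on their degree. Some hypothesis on $Y$ is necessary: on an arbitrary projective variety, no fixed finite set can play the role of $p$ (Proposition 6.2).

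### 1.3. Method

We start with equations that have finitely many simple residual zeros. We then rearrange the equations along an affine rational curve through each of these zeros, and remove the zeros.

The use of fibres whose coordinate rings are principal ideal domains comes from [EE]. Moving a residual intersection to reduced points and then removing it is a standard strategy in the affine theory; see [Mu].

On an affine variety one rearranges equations by lifting elementary matrices from a closed subscheme. This is impossible on $\mathbb P^n\smallsetminus\{p\}$ for $n\geq2$, where all regular functions are constant. The new ingredient is a class of Hankel-type matrices of forms. They are not invertible, but they create no new zeros on suitably filtered systems of equations (Lemma 3.4). They also realize all the elementary operations we need (Lemma 3.5).

## 2. Reductions and the blow-up

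Let $\mathcal I=\mathcal I_Z$. Fix line bundles $\mathcal A$ and $\mathcal H$ on $Y$ such that $\mathcal I\otimes\mathcal A$ is generated by a finite-dimensional space $V_0$ of global sections. Put
$$\mathcal M_d=\mathcal I\otimes\mathcal A\otimes\mathcal H^d,\qquad M_d=H^0(Y,\mathcal M_d),\qquad R_d=H^0(Y,\mathcal H^d).$$

Let $\pi:\widetilde Y\to Y$ be the blow-up of $Z$, with exceptional divisor $E$. There is a surjection
$$\pi^*\mathcal M_d\to\pi^*(\mathcal A\otimes\mathcal H^d)(-E),$$
so each $f\in M_d$ gives a section $\tilde f$ of the line bundle on the right.

Let $N\subset Y$ be the closed set where $\mathcal I$ is not invertible. We identify $Y\smallsetminus N$ with its preimage in $\widetilde Y$. On this open set, $\tilde f$ is just $f$ viewed as a section of the line bundle $\mathcal M_d$.

**Lemma 2.1.** *Let $f_1,\dots,f_n\in M_d$, and let $Z'$ be their zero scheme as sections of $\mathcal A\otimes\mathcal H^d$. Suppose that $D\subseteq|Z'|$ is closed and that the $\tilde f_i$ have no common zero over $Y\smallsetminus D$. Then:*

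1. *$\mathcal I_{Z'}$ is a reduction of $\mathcal I$ on $Y\smallsetminus D$, and $|Z'|=|Z|\cup D$.*
2. *$s(Z',Y)-s(Z,Y)$ lies in the image of $A_*(D)\to A_*(Z')$.*
3. *$Z'=Z$ near each $x\in Z\smallsetminus D$ at which $\mathcal I_x$ is generated by a regular sequence.*

*Proof.* The common zero scheme of the $\tilde f_i$ is the Proj of the graded algebra with pieces $\mathcal I^r/\mathcal I_{Z'}\mathcal I^{r-1}$ in degrees $r\geq1$. It is empty over $Y\smallsetminus D$ exactly when these pieces vanish there for $r\gg0$. This proves (1).

Over $Y\smallsetminus D$ we have $\pi^{-1}(Z')=E=\pi^{-1}(Z)$ as schemes. Segre classes are birationally invariant and compatible with restriction to open sets [F, Proposition 4.2]. Hence $s(Z',Y)-s(Z,Y)$ restricts to zero on $Z'\smallsetminus D$. The localization sequence [F, Proposition 1.8] gives (2).

In (3), the fibre $\pi^{-1}(x)$ is $\operatorname{Proj}\operatorname{Sym}(\mathcal I_x/\mathfrak m_x\mathcal I_x)$. The $f_i$ have no common zero on it, so they span $\mathcal I_x/\mathfrak m_x\mathcal I_x$. Apply Nakayama's lemma. ∎

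We will repeatedly clear denominators as follows. If $y$ is a section of a line bundle, then any section of a coherent sheaf on $\{y\ne0\}$ extends to the whole variety after multiplication by a high power of $y$ [H, Lemma II.5.14].

## 3. Ruled flags

Given nonzero $y_1,\dots,y_n\in R_1$, put
$$Y_j=V(y_{j+1},\dots,y_n)_{\rm red},\qquad W_j=\{y_j\neq0\}\subseteq Y,\qquad U_j=Y_j\cap W_j.$$
Thus $Y_n=Y$ and $Y\smallsetminus Y_0=U_1\sqcup\dots\sqcup U_n$.

**Definition 3.1.** A *ruled flag for $Z$* consists of such sections, open subschemes $U_j^\circ\subseteq U_j$, and morphisms $\rho_j:U_j^\circ\to T_j$, satisfying the following for $1\le j\le n$.

* **(F1)** $T_j$ is smooth of pure dimension $j-1$, and $\rho_j$ is smooth and surjective. Its fibres, called *rulings*, are closed in $W_j$ and are isomorphic to open subschemes of $\mathbb A^1$.
* **(F2)** There is $g_j\in\mathcal O(W_j)$ that restricts to a nonzero constant on each ruling of $U_j^\circ$, and such that $\Omega_j=\{g_j\ne0\}\subseteq W_j$ is affine.
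* **(F3)** For each ruling $F\subseteq U_j^\circ$ and each $i<j$, some element of $y_i^m+y_jR_{m-1}$ vanishes on $F$, for some $m\ge1$.
* **(F4)** $U_j^\circ\cap N=\emptyset$ and $\dim\pi^{-1}(U_j\smallsetminus U_j^\circ)<j$.

The model is $Y=\mathbb P^n$, with general linear forms $y_j$ vanishing at $p$. The rulings are then lines through $p$, with $p$ removed.

**Theorem 3.2.** *Suppose there is a ruled flag for $Z$. Then for every $d\gg0$ there are*
$$f_1,\dots,f_n\in y_1M_{d-1}+\dots+y_nM_{d-1}$$
*such that $\tilde f_1,\dots,\tilde f_n$ have no common zero over $Y\smallsetminus Y_0$.*

The $f_i$ are not all zero, so by repeating one if necessary we may take them all nonzero. By Lemma 2.1, their divisors cut out $Z$ integrally away from $Y_0$.

Fix a ruled flag and an index $j$. The proof of Theorem 3.2 uses three lemmas.

**Lemma 3.3.** *Let $\Sigma\subseteq W_j$ be a closed subscheme whose support is a finite union of rulings of $U_j^\circ$. Let $\Gamma\subseteq W_j$ be a closed set disjoint from $\Sigma$. Every $c\in\mathcal O(\Sigma)$ extends to a regular function on $W_j$ that vanishes on $\Gamma$.*

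*Proof.* Write $g=g_j$. The subschemes $\Sigma$ and $\Gamma\cap\Omega_j$ are closed and disjoint in the affine variety $\Omega_j$. So $c$ extends to some $c_1\in\mathcal O(\Omega_j)$ vanishing on $\Gamma\cap\Omega_j$. For large $a$, the function $g^ac_1$ extends to some $c_2\in\mathcal O(W_j)$ vanishing on $\{g=0\}$. Then $c_2$ vanishes on all of $\Gamma$.

By (F2), the restriction of $g$ to $\Sigma$ satisfies an equation $\prod_\alpha(g-\lambda_\alpha)^b=0$ with all $\lambda_\alpha\in k^*$. Hence $g^{-1}=Q(g)$ on $\Sigma$ for some polynomial $Q$. The function $Q(g)^ac_2$ is the required extension. ∎

Consider a column $f=(f_1,\dots,f_j)$ with $f_b\in M_{d_b}$. For $1\le i\le j$, define
$$\operatorname{Bad}_i(f)=\{x\in\pi^{-1}(U_i):\ \tilde f_1(x)=\dots=\tilde f_i(x)=0\}.$$
Call $f$ *good* if all $j$ of these sets are empty.

Let $d>\max_b d_b$ and put $e_b=d-d_b$. Call a $j\times j$ matrix $\Phi=(\phi_{ab})$, with $\phi_{ab}\in R_{e_b}$, *admissible* if
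$$
\begin{aligned}
\phi_{ab}&\in y_{a+b-1}^{e_b}+y_jR_{e_b-1}&&\text{for }a+b\le j,\\
\phi_{ab}&=y_j^{e_b}&&\text{for }a+b=j+1,\\
\phi_{ab}&=0&&\text{for }a+b>j+1.
\end{aligned}
$$
Then $\Phi f\in M_d^{\,j}$. The simplest admissible matrix gives the column $\Delta_df$ with entries
$$(\Delta_df)_a=\sum_{b=1}^{j+1-a}y_{a+b-1}^{\,d-d_b}f_b.\tag{1}$$

**Lemma 3.4.** *If $\Phi$ is admissible, then $\operatorname{Bad}_i(\Phi f)=\operatorname{Bad}_i(f)$ for all $i\le j$.*

*Proof.* At a point of $U_i$ we have $y_i\neq0$ and $y_{i+1}=\dots=y_n=0$. So at that point $\phi_{ab}=0$ for $a+b>i+1$, and $\phi_{ab}\ne0$ for $a+b=i+1$. The first $i$ rows of $\Phi$ therefore consist of an invertible antitriangular $i\times i$ block followed by zeros. Hence the first $i$ entries of $\Phi\tilde f$ vanish exactly where the first $i$ entries of $\tilde f$ do. ∎

Let $\Sigma$ be as in Lemma 3.3. For $f\in M_d^{\,j}$, put
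$$[f]=(f/y_j^d)|_\Sigma\in H^0(\Sigma,\mathcal M_0|_\Sigma)^j.$$
By an *elementary matrix* we mean one that differs from the identity in a single off-diagonal entry.

**Lemma 3.5.** *Let $f\in M_d^{\,j}$, and let $\gamma$ be a product of elementary $j\times j$ matrices over $\mathcal O(\Sigma)$. By applying finitely many admissible matrices to $f$, one can obtain a column $f'$ with $[f']=\gamma[f]$.*

*Proof.* We first realize any matrix $\Theta=(\theta_{ab})$ over $\mathcal O(\Sigma)$ such that
$$\theta_{ab}=1\ \text{ for }a+b=j+1,\qquad\theta_{ab}=0\ \text{ for }a+b>j+1.\tag{2}$$

For $i<j$, multiply the sections given by (F3) for the rulings in $\Sigma$, and take a high power. This gives $z_i\in y_i^{m_i}+y_jR_{m_i-1}$ vanishing on the scheme $\Sigma$.

By Lemma 3.3 and clearing denominators, for $e\gg0$ there are $r_{ab}\in R_{e-1}$ with $(r_{ab}/y_j^{e-1})|_\Sigma=\theta_{ab}$. Take $e$ at least as large as every $m_i$. For $a+b\le j$, put $i=a+b-1$ and
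$$\phi_{ab}=y_i^{e-m_i}z_i+y_jr_{ab}.$$
Put $y_j^e$ on the antidiagonal and zeros below it. The resulting matrix $\Phi$ is admissible, and $(\Phi/y_j^e)|_\Sigma=\Theta$. Thus $[\Phi f]=\Theta[f]$.

Now let $J$ be the antidiagonal permutation matrix, and let $u$ be upper unitriangular. Both $J$ and $uJ$ satisfy (2). So we can realize $u=(uJ)J$, and also the lower unitriangular matrix $J(uJ)$. Every elementary matrix has one of these two forms. ∎

## 4. Proof of Theorem 3.2

We construct a good column of length $j$ by induction on $j$. Suppose $(f_1,\dots,f_{j-1})$ is good; for $j=1$ this is the empty column. By (1) and Lemma 3.4, applied in length $j-1$, we may assume that its entries lie in $M_d$, with $d$ as large as we wish.

### Step 1. Make the residual zeros simple and separate them

We have $\mathcal O(\Omega_j)=\mathcal O(W_j)[1/g_j]$. Let $V_1\subseteq\mathcal O(W_j)$ be spanned by $1$, by $g_j$, and by the numerators of finitely many generators of this $k$-algebra. Then $V_1$ separates points and tangent vectors of $\Omega_j$.

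For $d\gg0$, the products in $y_j^dV_1V_0$ span a finite-dimensional subspace $V\subseteq y_jM_{d-1}$. Since $1\in V_1$, the space $V$ generates $\mathcal M_d$ on $W_j$.

The scheme $U_j^\circ\subseteq\Omega_j$ is smooth of dimension $j$, and $\mathcal M_d$ restricts to a line bundle on it. The space $V$ surjects onto the $1$-jets of this line bundle at any point, and onto its values at any two distinct points. To see this, multiply $V_1$ by an element of $V_0$ that generates $\mathcal M_0$ at the points in question.

For $(h_1,\dots,h_j)\in V^j$, consider
$$f=(f_1+h_1,\dots,f_{j-1}+h_{j-1},h_j).$$
The $\tilde h_b$ vanish over $\{y_j=0\}$, so $\operatorname{Bad}_i(f)=\emptyset$ for $i<j$.

For a fixed point or pair of points, each event below has the indicated codimension in $V^j$. The last column gives the dimension of the family of such points or pairs.

| Event | Codimension | Family |
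|---|---|---|
| $\tilde f$ vanishes at a point of $\pi^{-1}(U_j\smallsetminus U_j^\circ)$ | $j$ | $<j$, by (F4) |
| $\tilde f$ vanishes at a point of $U_j^\circ$, with singular Jacobian on $U_j^\circ$ | $j+1$ | $j$ |
| $\tilde f$ vanishes at two distinct points of one ruling | $2j$ | $j+1$ |

A general element of $V^j$ therefore avoids the first two events everywhere. It also avoids the third if $j\ge2$. Fix such an element, and rename the entries of $f$ as $f_1,\dots,f_j$.

Now $\operatorname{Bad}_j(f)$ consists of finitely many points of $U_j^\circ$. At each of them, the entries of $\tilde f$ generate the maximal ideal of the local ring of $U_j^\circ$. If $j\ge2$, these points lie on distinct rulings. If there are no such points, $f$ is good and we are done. Otherwise let $F$ be the union of the rulings through them.

### Step 2. Make the first $j-1$ equations cut out these rulings

We claim that, after applying admissible matrices to $f$,

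> (∗) the common zero set of $\tilde f_1,\dots,\tilde f_{j-1}$ in $U_j^\circ$ coincides with $F$ in a neighbourhood of $F$.

By Lemma 3.4, these matrices do not change any of the sets $\operatorname{Bad}_i(f)$.

For $j=1$ the claim is automatic, since $T_1$ is finite and so $F$ is open in $U_1^\circ$.

Let $j\ge2$. Let $\Sigma\subseteq U_j^\circ$ be defined by the square of the ideal of $F$. Since $F$ is closed in $W_j$, the scheme $\Sigma$ is a closed subscheme of $W_j$. It is affine because it lies in $\Omega_j$. By Lemma 3.5, we may apply arbitrary elementary row operations to $[f]$ over $\mathcal O(\Sigma)$. These can be performed separately on each connected component of $\Sigma$.

Let $\operatorname{Spec}C$ be one such component. It is supported on a ruling $F_0$ that contains exactly one point $w$ of $\operatorname{Bad}_j(f)$. Let $\mathfrak n\subset C$ be the ideal of $F_0$, and $\mathfrak m\subset C$ the ideal of $w$. Then:

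* $\mathfrak n^2=0$, and $\bar C=C/\mathfrak n$ is a localization of $k[t]$, hence a Euclidean domain.
* $\mathfrak n$ is the conormal module of $F_0$ in $U_j^\circ$, so it is free over $\bar C$, with a basis $\tau_1,\dots,\tau_{j-1}$.
* $\dim_k\mathfrak m/\mathfrak m^2=j$.

The line bundle $\mathcal M_0$ is trivial on $F_0$, and a generator lifts to $\operatorname{Spec}C$. So we may regard $[f]$ as a column in $C^j$. By Step 1, its entries generate $\mathfrak m$. Elementary operations preserve this property.

Run the Euclidean algorithm over $\bar C$, and lift each elementary operation to $C$. The column becomes
$$(\nu_1,\dots,\nu_{j-1},u),\qquad\nu_a\in\mathfrak n.$$
The image $\bar u$ generates the ideal of $w$ in $\bar C$, so $\bar C=k\oplus\bar u\bar C$. We can therefore write
$$\nu_a=\sum_bc_{ab}\tau_b+u\eta_a,\qquad c_{ab}\in k,\quad\eta_a\in\mathfrak n.$$
Subtract $\eta_a$ times the last entry from the $a$-th entry. The first $j-1$ entries are now $\sum_bc_{ab}\tau_b$.

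The $j$ entries still span the $j$-dimensional space $\mathfrak m/\mathfrak m^2$. Hence the constant matrix $(c_{ab})$ is invertible, and the first $j-1$ entries generate $\mathfrak n$.

After doing this on every component, $\tilde f_1,\dots,\tilde f_{j-1}$ vanish on $F$ and generate its ideal in $U_j^\circ$ modulo the square of that ideal. Nakayama's lemma gives (∗).

### Step 3. Remove the residual zeros

Write $d$ for the current common degree of the $f_b$, and put
$$K=\{x\in\pi^{-1}(U_j):\ \tilde f_1(x)=\dots=\tilde f_{j-1}(x)=0\}.$$
This set is closed in $\pi^{-1}(W_j)$. By (∗) and (F1), $F$ is open and closed in $K$. Write $K=F\sqcup K'$. Since $\operatorname{Bad}_j(f)\subseteq F$, the section $\tilde f_j$ has no zero on $K'$.

The map $\pi$ is proper and is an isomorphism over a neighbourhood of $F$. So $\Gamma=\pi(K')$ is closed in $W_j$ and disjoint from $F$. By Lemma 3.3, there is $\varepsilon\in\mathcal O(W_j)$ equal to $1$ on $F$ and to $0$ on $\Gamma$.

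The line bundle $\mathcal M_d|_F$ is trivial. Since $F$ is affine, a generator is an $\mathcal O(F)$-linear combination of elements of $y_j^dV_0$. Lifting the coefficients by Lemma 3.3 gives $\sigma\in H^0(W_j,\mathcal M_d)$ that generates $\mathcal M_d$ along $F$.

For $e\gg0$, the section
$$f_j'=y_j^e\big((1-\varepsilon)f_j+\varepsilon\sigma\big)$$
extends to an element of $M_{d+e}$. At points of $K'$ we have $\tilde f'_j=y_j^e\tilde f_j\neq0$. At points of $F$ we have $\tilde f_j'=y_j^e\tilde\sigma\ne0$.

So $(f_1,\dots,f_{j-1},f'_j)$ has $\operatorname{Bad}_j=\emptyset$. The sets $\operatorname{Bad}_i$ for $i<j$ do not involve the last entry, so they remain empty. This column is good, which completes the induction.

Finally, let $f$ be a good column of length $n$. For every $d$ larger than the degrees of its entries, $\Delta_df$ is good by Lemma 3.4. By (1), its entries lie in $\sum_i y_iM_{d-1}$. They have no common zero on $\widetilde Y$ over $U_1\cup\dots\cup U_n=Y\smallsetminus Y_0$. ∎

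## 5. Proofs of the main theorems

### Proof of Theorem B

Let $B$ be the closure of the image of $q$. It has dimension $n-1$. We claim that there is a smooth dense open set $B^\circ\subseteq B$ such that

* $q^{-1}(B^\circ)\to B^\circ$ is smooth, affine and surjective, with all fibres open subschemes of $\mathbb A^1$;
* $q^{-1}(B^\circ)\cap N=\emptyset$.

Smoothness of $q$ over a dense open set follows from generic flatness and the hypothesis on the fibres. The generic fibre is an integral curve over $k(B)$. It is not proper, since otherwise the general fibre would be proper. Hence it is affine, and $q$ is affine over a dense open set.

Over a small enough smooth open set $B^\circ$, the variety $q^{-1}(B^\circ)$ is therefore smooth. So $N\cap q^{-1}(B^\circ)$ has dimension at most $n-2$ and does not dominate $B$. Shrinking $B^\circ$ proves the claim. Shrinking again, we may assume that $B^\circ=B\cap\{g\ne0\}$ for a form $g$ of some degree $e\ge1$.

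Choose general $y_1,\dots,y_n\in\Lambda$. Viewed as linear forms, they have no common zero on $B$, so $Y_0=D$. Put
$$T_j=B^\circ\cap V(y_{j+1},\dots,y_n)\cap\{y_j\ne0\},\qquad U_j^\circ=q^{-1}(T_j),\qquad\rho_j=q|_{U_j^\circ}.$$
We check that this is a ruled flag.

**(F1)** By Bertini's theorem for hyperplane sections, $T_j$ is smooth of pure dimension $j-1$. Thus $U_j^\circ$ is smooth, and it is an open subscheme of $U_j$. The rulings are fibres of $q$, so they are closed in $W_j\subseteq Y\smallsetminus D$.

**(F2)** Take $g_j=q^*(g/y_j^e)$. Then $\Omega_j=q^{-1}(B\cap\{gy_j\neq0\})$ is affine.

**(F3)** On a ruling, $y_i/y_j$ is a constant $\lambda$, so $y_i-\lambda y_j$ vanishes there.

**(F4)** We have $U_j^\circ\cap N=\emptyset$ by the choice of $B^\circ$. The set $S=\pi^{-1}(q^{-1}(B\smallsetminus B^\circ))$ is a proper closed subset of the variety $\pi^{-1}(Y\smallsetminus D)$, so $\dim S\le n-1$. The system $\Lambda$ has no base point on $S$. Cutting $S$ with the $n-j$ general sections $y_{j+1},\dots,y_n$ therefore leaves a set of dimension at most $j-1$. This set contains $\pi^{-1}(U_j\smallsetminus U_j^\circ)$.

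Now apply Theorem 3.2 and Lemma 2.1. ∎

### Proof of Theorem A

Let $\Lambda$ be the space of linear forms vanishing at $p$. Its base locus is $\{p\}$, and every fibre of $q$ is $\mathbb A^1$. Take $\mathcal A=\mathcal O(a)$ with $a\gg0$. The preceding proof and Lemma 2.1 give (1), (2) and (3), and also
$$s(Z',\mathbb P^n)=s(Z,\mathbb P^n)+m[p]$$
for some integer $m$. By [F, Proposition 6.1(a)] and Bézout's theorem,
$$d^n=\int(1+dH)^n\cap s(Z',\mathbb P^n).$$
This determines $m$ and proves (4). ∎

**Corollary 5.1.** *In each of the following cases, every closed subscheme $Z\subsetneq Y$ is cut out integrally away from $\{p\}$ by $n$ effective Cartier divisors.*

1. *$Y\subseteq\mathbb P^r$ is a cone and $p$ is a vertex.*
2. *$Y\subset\mathbb P^{n+1}$ is an integral quadric and $p$ is any point of $Y$.*
3. *$Y$ is projective and has a birational morphism to a variety in (1) or (2). This morphism is an isomorphism over a neighbourhood of the distinguished point, and $p$ is the preimage of that point.*
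4. *$Y$ is a smooth projective rational surface and $p$ is a general point, independent of $Z$.*

*In (1) and (2), the divisors may be taken to be hypersurface sections of any sufficiently large degree.*

Case (3) includes all iterated blow-ups of $\mathbb P^n$, such as the spaces of complete quadrics and complete collineations.

*Proof.* In each case we find a system $\Lambda$ as in Theorem B with base locus $\{p\}$.

(1) Project from $p$.

(2) If $p$ is singular, it is a vertex. Otherwise choose coordinates in which $p=(1:0:\dots:0)$ and $Y$ has equation
$$x_0x_1+Q(x_2,\dots,x_{n+1})=0,\qquad Q(1,0,\dots,0)\neq0.$$
Take $\Lambda=\langle x_1,x_3,\dots,x_{n+1}\rangle$. Its base locus is $\{p\}$. On $\{x_1\ne0\}$, the map $q$ is a coordinate projection $\mathbb A^n\to\mathbb A^{n-1}$.

(3) Pull back $\Lambda$. A proper birational morphism to the smooth variety $q^{-1}(B^\circ)$ is an isomorphism outside a subset of codimension at least two in the target. So the general fibre of $q$ is unchanged.

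(4) The surface has a birational morphism to $\mathbb P^2$ or to a Hirzebruch surface. Hence it has one to a smooth quadric or to $\mathbb P(1,1,e)$ for some $e\ge1$. On $\mathbb P(1,1,e)$, choose weighted coordinates $(u:v:w)$ in which the given general point is $(1:0:0)$. The pencil $\langle v^e,w\rangle$ has only this base point. On $\{v\ne0\}$ it defines a coordinate projection $\mathbb A^2\to\mathbb A^1$. Now pull back as in (3).

For the last assertion, every section of $\mathcal O_Y(d)$ is the restriction of a form when $d\gg0$. ∎

### Proof of Theorem C

Take $G$ semisimple and simply connected. Then $\mathcal L$ gives a $G$-equivariant projective embedding of $Y$.

Let $\mathbb G_a\subset G$ be the one-parameter subgroup generated by a regular nilpotent element. A regular unipotent element lies in exactly one Borel subgroup [Ste], so $\mathbb G_a$ has exactly one fixed point on the full flag variety. By Borel's fixed point theorem, every fixed point of $Y$ lifts to a fixed point of the full flag variety. Thus $\mathbb G_a$ has a unique fixed point $p_0$ on $Y$.

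**The sections $y_j$.** We construct them by descending induction, starting from $Y_n=Y$. Suppose $Y_j$ is reduced, $\mathbb G_a$-stable and of pure dimension $j\ge1$.

For each irreducible component of $Y_j$, consider the elements of the homogeneous coordinate ring of $Y_j$ that vanish on all the other components. In some positive degree they form a nonzero representation of $\mathbb G_a$, which contains a nonzero invariant. A sum of suitable powers of these invariants is a homogeneous invariant that vanishes identically on no component. Lift it to a form $y_j$.

Then $Y_{j-1}=(Y_j\cap V(y_j))_{\rm red}$ is nonempty, stable and of pure dimension $j-1$. In particular, $Y_0=\{p_0\}$. After taking powers, all the $y_j$ have the same degree $e$. Put $\mathcal H=\mathcal L^e$.

**Conditions (F1)–(F3).** Each $U_j$ is affine and stable, and it has no fixed point. Apply the local slice theorem for $\mathbb G_a$-actions [Fr, Chapter 1] to each of its components. It gives a dense open subset $U_j^\circ\cong T_j\times\mathbb A^1$ of $U_j$ whose fibres over $T_j$ are orbits. After shrinking, $T_j$ is smooth.

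The boundary of such an orbit $F$ in $Y$ is finite and stable, so $\overline F=F\cup\{p_0\}$. Hence $F$ is closed in $W_j$, which gives (F1). Since $W_j$ is affine, (F2) holds with $g_j=1$. Finally,
$$\overline F\cap V(y_j)=\{p_0\}\subseteq V(y_i),$$
so the homogeneous Nullstellensatz gives (F3).

**Condition (F4).** Translate all these data by a general $\gamma\in G$, keeping $Z$ fixed. Since $Y$ is smooth, $\dim N\le n-2$. Also $\dim\pi^{-1}(N)\le n-1$.

Kleiman's theorem [Kl, Theorem 2] says that the fibre product of a fixed variety over $Y$ with a general translate of another is empty or has the expected dimension. For the translated flag, this gives
$$\dim(N\cap Y_j)\le j-2,\qquad\dim\pi^{-1}(N\cap Y_j)\le j-1.$$
By the first inequality, we can shrink $T_j$ so that $U_j^\circ$ misses $N$ and remains dense in $U_j$. The second inequality then gives (F4), because $\pi$ is an isomorphism away from $N$.

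We now have a ruled flag with $Y_0=\{\gamma p_0\}$, and $\gamma p_0$ is a general point of $Y$. Apply Theorem 3.2 with $\mathcal A=\mathcal L^a$, letting $a$ run through $e$ consecutive large integers. This gives the conclusion in every sufficiently large degree. ∎

## 6. Sharpness

The bound $n$ in Theorem B cannot be lowered, by Krull's height theorem applied to a point $Z\not\subseteq D$.

The next proposition concerns Theorem A. The zero-dimensional correction cannot be removed, and $n$ hypersurfaces are needed even for the positive-dimensional part.

**Proposition 6.1.**

1. *Let $n\ge2$, and let $Z\subset\mathbb P^n$ consist of three reduced noncollinear points. No intersection $Z'$ of $n$ hypersurfaces satisfies $|Z'|=|Z|$ and $s(Z',\mathbb P^n)=s(Z,\mathbb P^n)$.*
2. *Let $n\ge3$, and let $Z\subset\mathbb P^n$ be a rational normal curve. No intersection $Z'$ of $n-1$ hypersurfaces satisfies $|Z'|=|Z|$ and $s(Z',\mathbb P^n)_1=s(Z,\mathbb P^n)_1$.*

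*Proof.* In both cases $Z'$ would be a complete intersection, so the top-dimensional part of its Segre class would be $[Z']$. Let $d_i$ be the degrees of the hypersurfaces.

In (1), Bézout's theorem gives $\prod d_i=3$. So $n-1$ of the hypersurfaces are hyperplanes. They are independent because $Z'$ is finite. Thus $Z$ is collinear, a contradiction.

In (2), we get $\prod d_i=n$. Each $d_i\ge2$ because $Z$ spans $\mathbb P^n$. This contradicts $2^{n-1}>n$. ∎

Finally, Theorem A does not extend to all projective varieties, even if $p$ is replaced by a finite set and only supports are considered.

**Proposition 6.2.** *Let $Y\subseteq\mathbb P^r_{\mathbb C}$ be a projective variety of dimension $n$ with a surjective morphism $\varphi$ to a smooth projective curve $C$ of positive genus. For every finite set $D\subset Y$, there is a point $z\in Y\smallsetminus D$ that is not the set-theoretic intersection of $Y\smallsetminus D$ with $n$ hypersurfaces.*

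*Proof.* Suppose $z$ is such an intersection, with hypersurfaces of degrees $d_i$. They meet $Y$ in a finite set, so in $A_0(Y)$ we have
$$d_1\cdots d_n\,H^n\cap[Y]=\mu[z]+\delta,$$
with $\mu>0$ and $\delta$ supported on $D$.

Push this relation forward to $\operatorname{Pic}C$. A positive multiple of $[\varphi(z)]$ then lies in the fixed countable subgroup generated by $\varphi_*(H^n\cap[Y])$ and the points of $\varphi(D)$.

Multiplication by a positive integer on $\operatorname{Pic}C$ has finite kernel, and $C\to\operatorname{Pic}C$ is injective. So there are only countably many possibilities for $\varphi(z)$. But $\varphi(Y\smallsetminus D)$ is uncountable. ∎
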